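\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof that right angled Coxeter groups\\ embed in products of locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dranishnikov and Schroeder showed that a right angled Coxeter group with
chromatic number $n$ has a bilipschitz embedding, isometric on balls of a
prescribed radius, into the $n$-th power of any exponentially branching tree.
We derive this from one congruence lemma for reflection matrices, by writing
their digits along dyadic intervals. The proof also shows that polynomial
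branching suffices and that the distortion can be made arbitrarily close
to $1$.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a right angled Coxeter group with finite generating set $S$.
Its defining relations are $s^2=1$ for all $s\in S$ and $st=ts$ for certain
pairs of generators. The {\it chromatic number} $n$ of $\Gamma$ is the least
number of colours with which $S$ can be coloured so that distinct commuting
generators never share a colour. We fix such a colouring by $1,\ldots,n$.

The Cayley graph $C(\Gamma,S)$ and all trees have edges of length $1$, and
products of trees carry the $l_1$-metric. We measure distances between
vertices; interior points of edges are treated in Remark \ref{edges}.

Dranishnikov and Januszkiewicz \cite{DJ} embedded every finitely generated
Coxeter group isometrically in a finite product of trees. In the right angled
case Dranishnikov and Schroeder \cite{DS1} showed that $n$ factors are enough.
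These trees usually have infinite valence, and the main result of \cite{DS1}
replaces them by locally compact ones.

\begin{Def}
A simplicial tree $T$ with base vertex $t_0$ is exponentially branching if,
for some $\sigma>0$, the valence of each vertex $t$ exceeds
$e^{\sigma d(t,t_0)}$.
\end{Def}

\begin{Thm}[{\cite[Theorem 1.3]{DS1}}] \label{main}
For every exponentially branching locally compact tree $T$ and every $R>0$
there is a bilipschitz embedding $C(\Gamma,S)\to T^n$ which is isometric on
each ball of radius $R$.
\end{Thm}

We obtain this as a quick consequence of a sharper statement, which we prove
directly.

\begin{Thm} \label{sharp}
For every $\eps>0$ there are a number $B$, a rooted tree $U$ whose vertices at
distance $j-1$ from the root have at most $(2j)^B$ children, and a map
$\psi:\Gamma\to U^n$ such that
$$(1-\eps)\,d(\gamma,\gamma')\ \le\ d(\psi(\gamma),\psi(\gamma'))\ \le\
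d(\gamma,\gamma')\qquad\text{for all }\gamma,\gamma'\in\Gamma .$$
\end{Thm}

Two ideas are taken from \cite[Section 3.2]{DS1}: a group element is described
by $n$ sequences of reflections, and reflections are told apart by reducing
their matrices modulo an integer. The proof there goes on to use tripods,
centralizers, convexity of halfspaces, and levels and distances of mirrors. We
need none of these, since it is enough to observe that a certain path in a
tree does not backtrack.

The other change is in the labelling. In \cite{DS1} the $j$-th reflection is
recorded all at once, at level $j$, in an alphabet of size at most $e^{\rho j}$.
The passage to the given tree $T$ and the isometry on balls are then only
indicated. It takes care to have both together, because an embedding into a
tree of smaller branching rate must stretch edges. We spread the digits of a
reflection over later levels instead. The alphabets become polynomial, so
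nothing is stretched, and a single estimate covers all colours and all
distances. Isometry on balls follows from it because distances are integers.

Recording earlier data at later levels is the idea of ``Alice's diary''
\cite{DS2,BDS}. Combined with the Morse--Thue sequence, the diary gives
quasiisometric embeddings into $n$ binary trees. This was proved in \cite{DS2}
for hyperbolic $\Gamma$ and by Rull \cite{R} in general; for her theorem we
rely on the accounts in \cite{N,BBP}. Nairne \cite{N} has developed a general
theory of diaries. These methods reach bounded valence, which we do not claim,
but they require an analysis of what can be reconstructed from a diary. Our
timetable is fixed in advance and needs no such analysis. Its use of dyadic
intervals of all lengths is borrowed from the tree codes of Evans, Klugerman
and Schulman (see \cite{CHS}).

\section{Reflections in Right Angled Coxeter Groups}

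In this section we state the two textbook facts on which the proof rests, and
deduce the congruence lemma.

\subsection{Reduced Words and Matrices}

Let $\ell$ denote word length, so that
$d(\gamma,\gamma')=\ell(\gamma^{-1}\gamma')$. A word is {\it reduced} if no
shorter word represents the same element. All defining relators have even
length, hence $\ell(\gamma s)=\ell(\gamma)\pm1$ for $s\in S$. The following
results are due to Tits.

\begin{description}
\item[(A)] Any two reduced words for the same element are connected by a
sequence of moves, each of which interchanges two adjacent, distinct, commuting
letters \cite[Theorem 3.3.1]{BB}.

\item[(B)] Let $(e_t)_{t\in S}$ be the standard basis of $\Z^S$. The formulas
$$s\,e_t=\begin{cases}
-e_s & \text{if } t=s,\\
e_t & \text{if } t\ne s \text{ and } st=ts,\\
e_t+2e_s & \text{if } st\neq ts
\end{cases}$$
define a faithful representation of $\Gamma$ \cite[Sections 5.3 and 5.4]{H}.
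\end{description}

We use (B) to regard the elements of $\Gamma$ as integer matrices. A generator
multiplies the $l_1$-norm of a vector by at most $3$, so the entries of
$\gamma$ have absolute value at most $3^{\ell(\gamma)}$.

\subsection{Reflections along a Geodesic}

The {\it colour} of an edge $\{\gamma,\gamma s\}$ of the Cayley graph is the
colour of $s$, and its {\it reflection} is $\gamma s\gamma^{-1}$. Neither
depends on which endpoint is called $\gamma$.

\begin{Lem} \label{congruence}
Let $r,r'$ be the reflections of two different edges of a geodesic of length
$d$. If $r\equiv r'$ modulo a positive integer $M$, then $M<4^d$. In
particular $r\ne r'$.
\end{Lem}

\begin{proof}
Consider the subpath which begins with the edge of $r$ and ends with the edge
of $r'$. It starts at some $\alpha\in\Gamma$ and spells a reduced word
$s_1\cdots s_k$ with $2\le k\le d$. Put $\beta=\alpha s_1\cdots s_{k-1}$. Then
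$r=\alpha s_1\alpha^{-1}$ and $r'=\beta s_k\beta^{-1}$, so
$$\alpha^{-1}(r'-r)\,\beta\ =\ s_1\cdots s_k\ -\ s_2\cdots s_{k-1}.$$
The two group elements on the right have different lengths, so by (B) their
difference is a nonzero matrix. Its entries are divisible by $M$ and have
absolute value at most $3^k+3^{k-2}<4^d$.
\end{proof}

\section{Maps into Products of Trees}

We first map $\Gamma$ to trees labelled by reflections, and then replace the
reflections by some of their digits.

Given sets $Q_1,Q_2,\ldots$, the finite sequences $(x_1,\ldots,x_L)$ with
$x_j\in Q_j$ form a tree. The root is the empty sequence, and the children of
a sequence arise by appending one term. If two sequences have lengths $L,L'$
and their longest common initial segment has length $b$, then their distance
is $L+L'-2b$.

\subsection{Trees of Reflections}

For a colour $c$ and $\gamma\in\Gamma$, follow a geodesic from $1$ to $\gamma$
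and list in order the reflections of its edges of colour $c$. Call this
sequence $\phi_c(\gamma)$. It is a vertex of the tree with $Q_j=\Gamma$ for all
$j$.

The sequence does not depend on the geodesic. Indeed, if $s$ and $t$ commute,
the move $wst\cdots\to wts\cdots$ only interchanges the two consecutive
reflections $wsw^{-1}$ and $wtw^{-1}$. These belong to edges of different
colours, so the claim follows from (A).

If $\ell(\gamma s)>\ell(\gamma)$, a geodesic from $1$ to $\gamma$ extends to a
geodesic from $1$ to $\gamma s$. Therefore:

\begin{description}
\item[$(*)$] Crossing an edge of colour $c$ either appends its reflection to
$\phi_c$ or deletes it from the end of $\phi_c$. Crossing an edge of another
colour leaves $\phi_c$ unchanged.
\end{description}

\begin{Lem} \label{tails}
Suppose that the longest common initial segment of
$\phi_c(\gamma)=(r_1,\ldots,r_L)$ and $\phi_c(\gamma')=(r'_1,\ldots,r'_{L'})$
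has length $b$. Then along any geodesic from $\gamma$ to $\gamma'$ the edges of
colour $c$ have, in order, the reflections
$$r_L,\ldots,r_{b+1},\ r'_{b+1},\ldots,r'_{L'} .$$
Consequently $\sum_c d(\phi_c(\gamma),\phi_c(\gamma'))=d(\gamma,\gamma')$.
\end{Lem}

\begin{proof}
By $(*)$ the geodesic is mapped to a path in the tree, with one step for each
edge of colour $c$. If a step undid the preceding one, two edges of the
geodesic would have the same reflection, contrary to Lemma \ref{congruence}. A
path in a tree without backtracking is the shortest path between its ends. So
our path deletes $r_L,\ldots,r_{b+1}$ and then appends
$r'_{b+1},\ldots,r'_{L'}$. The last assertion follows by counting the edges of
the geodesic colour by colour.
\end{proof}

\begin{Rem}
This also recovers the equivariant isometric embedding of
\cite[Theorem 1.1]{DS1}. By $(*)$ the set $\phi_c(\Gamma)$ spans a subtree. By
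the lemma, $d(\phi_c(\gamma),\phi_c(\gamma'))$ is the number of letters of
colour $c$ in a reduced word for $\gamma^{-1}\gamma'$. Hence
$\alpha\cdot\phi_c(\gamma)=\phi_c(\alpha\gamma)$ is a well defined isometric
action on this subtree.
\end{Rem}

\subsection{Trees of Digits}

Fix an integer $K\ge1$ and put $q=4^K$. For $k\ge0$, the $k$-th {\it digit}
$r[k]$ of an integer matrix $r$ is obtained by replacing each entry $x$ by
$\lfloor x/q^k\rfloor \bmod q$. Matrices with the same digits
$0,\ldots,m-1$ are congruent modulo $q^m$. There are $2^B$ possible digits,
where $B=2K|S|^2$.

We encode a sequence $x=(r_1,\ldots,r_L)$ in $\Gamma$ by a sequence
$\lambda(x)=(\lambda_1,\ldots,\lambda_L)$. The rule is that whenever $m$ is a
power of two dividing $i$, the first $m$ digits of $r_i$ are written at the
levels $i,\ldots,i+m-1$, one digit at each level. Explicitly, $\lambda_j$ has
one component for each $m\in\{1,2,4,\ldots\}$ with $m\le j$, namely
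$$\lambda_j(m)=r_i[k],\qquad\text{where } j=i+k,\quad m\mid i,\quad 0\le k<m .$$
There are at most $\log_2(2j)$ components, so $\lambda_j$ lies in a set $F_j$
with $|F_j|\le(2j)^B$. Let $U$ be the tree belonging to $F_1,F_2,\ldots$, and
define
$$\psi_c=\lambda\circ\phi_c:\Gamma\to U,\qquad
\psi=(\psi_1,\ldots,\psi_n):\Gamma\to U^n .$$

\begin{proof} (of Theorem \ref{sharp})

Choose $K\ge 8n/\eps$. Let $\gamma,\gamma'\in\Gamma$ have distance $d$. Fix a
colour $c$ and use the notation $r_i,r'_i,b$ of Lemma \ref{tails}. Since
$\lambda_j$ depends only on the first $j$ terms of the encoded sequence, the
longest common initial segment of $\psi_c(\gamma)$ and $\psi_c(\gamma')$ has
length $b+f$ for some $f\ge0$. Since $\lambda$ preserves lengths,
\begin{equation} \label{fold}
d(\psi_c(\gamma),\psi_c(\gamma'))=d(\phi_c(\gamma),\phi_c(\gamma'))-2f .
\end{equation}

We claim that $f\le 4d/K$. We may assume $f\ge1$. Let $m$ be the largest power
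of two with $2m-1\le f$, so that $f<4m$. Let $i$ be the multiple of $m$ among
$b+1,\ldots,b+m$. The levels $i,\ldots,i+m-1$ are at most $b+f$, so
$\psi_c(\gamma)$ and $\psi_c(\gamma')$ agree there. Comparing the components
with index $m$ gives $r_i[k]=r'_i[k]$ for $0\le k<m$, that is,
$$r_i\equiv r'_i \pmod{4^{Km}} .$$
As $i>b$, Lemma \ref{tails} shows that $r_i$ and $r'_i$ are the reflections of
two different edges of a geodesic of length $d$. Lemma \ref{congruence} now
gives $Km<d$. Hence $f<4m<4d/K$, as claimed.

Summing (\ref{fold}) over the $n$ colours and using Lemma \ref{tails}, we get
$$d\ \ge\ d(\psi(\gamma),\psi(\gamma'))\ \ge\ d-\frac{8n}{K}\,d\ \ge\
(1-\eps)\,d .\qedhere$$
\end{proof}

\begin{proof} (of Theorem \ref{main})

Apply Theorem \ref{sharp} with $\eps=1/(2R+3)$. The map $\psi$ is bilipschitz.
If $d(\gamma,\gamma')\le 2R+2$, then
$d(\gamma,\gamma')-d(\psi(\gamma),\psi(\gamma'))$ is an integer in $[0,1)$ and
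therefore vanishes. In particular $\psi$ is isometric on every ball of radius
$R$.

It remains to embed $U$ isometrically in $T$. Choose an integer $h\ge0$ with
$e^{\sigma(h+j-1)}\ge(2j)^B+1$ for all $j\ge1$. Every vertex of $T$ has at
least two neighbours, so some vertex has distance $h$ from $t_0$. Send the root
of $U$ to it. A vertex of $T$ at distance $h+j-1$ from $t_0$ has more than
$(2j)^B$ neighbours at distance $h+j$. We can therefore continue level by
level, sending the children of each vertex of $U$ injectively to such
neighbours of its image. This identifies $U$ with a subtree of $T$.
\end{proof}

\begin{Rem} \label{edges}
The map $\psi$ is injective and sends edges to edges, so it extends linearly to
a map from the whole Cayley graph into the $1$-skeleton of $T^n$. In a graph,
the distance between points $x,x'$ on different edges is the minimum of
$d(x,p)+d(p,p')+d(p',x')$ over the endpoints $p,p'$ of these edges. So for the
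path metric of the $1$-skeleton the extension satisfies the same bilipschitz
estimate. It is also isometric on balls of radius $R$, because $\psi$ preserves
distances up to $2R+2$.

The path metric lies between the $l_1$-metric and twice the $l_1$-metric, so
the extension is bilipschitz for the $l_1$-metric too. Isometry for the
$l_1$-metric refers to vertices, here as in \cite{DS1}: the midpoints of
opposite sides of a square have distance $2$ in the graph but $1$ in the
product.
\end{Rem}

\end{document}
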